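\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\one{{\mathbf 1}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aut}{Aut}

\title{How Often does Perfect State Transfer Occur?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with adjacency matrix $A$ has \textsl{perfect state transfer} from a
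vertex $u$ to another vertex $v$ when $|\exp(iA\tau)_{u,v}|=1$ at some time
$\tau$. We determine how often this happens, and what a typical example looks
like. The proportion of graphs on $n$ vertices that are connected and admit
perfect state transfer is $n^{-n/2}e^{O(n)}$. Up to an exponential factor, this
is the proportion that are regular. In almost all of these graphs the walk
started at $u$ has, at each time, the same amplitude at all but a bounded number
of vertices. When $n\equiv2\pmod 8$, almost all of them are joins of two vertices
with a regular graph, and we obtain an asymptotic formula for their number.
We also show that almost every connected graph with a periodic vertex is a cone
over a regular graph.
\end{abstract}

\section{Introduction}

Our graphs are simple and have vertex set $V=\{1,\ldots,n\}$. The continuous
quantum walk on a graph $X$ with adjacency matrix $A$ is given by the unitary
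matrices $H(t)=\exp(iAt)$. There is \textsl{perfect state transfer} from $u$ to a
different vertex $v$ if $|H(\tau)_{u,v}|=1$ for some $\tau>0$, and $u$ is
\textsl{periodic} if $|H(\tau)_{u,u}|=1$ for some $\tau>0$. For the physical
background see \cite{christandl}.

Godsil \cite{godsil} asked when perfect state transfer occurs, and gave evidence
that it is scarce. He restricted the eigenvalues that can be involved, and deduced
that there are only finitely many connected examples with a given maximum valency.
He also noted that the simplest examples, which involve just three eigenvalues,
are joins of two vertices with a regular graph.

Much less has been known about scarcity when the valency is unrestricted.
O'Rourke and Touri \cite{ot} proved Godsil's conjecture that almost all graphs are
controllable. Ahmadi, Alon, Blake and Shparlinski \cite{aabs} and Costello and
Williams \cite{cw} bounded the number of graphs whose eigenvalues are all integers,
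but perfect state transfer constrains only the eigenvalues seen from $u$. There are
exponential bounds on the probability that a random symmetric matrix is singular,
and bounds on its corank \cite{cjms,han,lyy}. However a bound for singularity
cannot be better than exponential, since two rows are equal with probability at
least $2^{-n}$. We know of no earlier bound for perfect state transfer that is
better than exponential.

We find the true order of decay and the structure of a typical example. Let $p_n$
be the number of connected graphs on $V$ that admit perfect state transfer. (An
isolated edge would provide transfer trivially.) Let $r_n$ be the number of regular
graphs on $V$. By work of McKay and Wormald \cite{mw}, recalled in
Section~\ref{sec:cones},
\begin{equation}\label{eq:rn}
    r_n=2^{\binom n2}\,\eta_n\,e^{o(n)},\qquad\text{where }\ \eta_n:=(\pi n/2)^{-n/2}.
\end{equation}
We write $e_u$ for the characteristic vector of $u$, and ``almost all'' means a
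proportion tending to 1.

\begin{theorem}\label{thm:main}
    \begin{enumerate}[(a)]
        \item
        For all large $n$,
        \[
            2^{-18n}\,r_n\le p_n\le\bigl(\tfrac14+o(1)\bigr)^n r_n .
        \]
        In particular $p_n=2^{\binom n2}n^{-n/2}e^{O(n)}$.
        \item
        There is a constant $L$ such that the following holds for almost all
        connected graphs with perfect state transfer. Whenever there is transfer
        from $u$ to $v$, there is a set $F$ of at most $L$ vertices, containing $u$
        and $v$, such that $H(t)e_u$ is constant on $V\setminus F$ for each $t$.
        All vertices outside $F$ have valency within $2L$ of the spectral radius.
        \item
        If $n\equiv2\pmod8$, almost all connected graphs with perfect state
        transfer are joins of two vertices with a regular graph. With $N=n-2$,
        \[
            p_n\sim\kappa\binom n2\,2^{N^2/2}(\pi N)^{-N/2},
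        \]
        where $\kappa=\sqrt2\,e^{-23/4}$ if $n\equiv2\pmod{16}$, and
        $\kappa=\sqrt2\,(e^{-23/4}+e^{-47/4})$ if $n\equiv10\pmod{16}$.
        For all other $n$ we have $p_n\le(\frac18+o(1))^nr_n$.
    \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:periodic}
    Almost every connected graph with a periodic vertex is the join of one vertex
    with a regular graph. The number of connected graphs on $V$ with a periodic
    vertex is asymptotic to $nr_{n-1}$.
\end{theorem}

The main difficulty is that a periodic vertex might see many distinct eigenvalues,
each of them simple, and then corank estimates do not help. We use the fact that
periodicity supplies invariant subspaces spanned by integer vectors with fairly
small entries. Theorem~\ref{thm:frames} shows that each dimension of such a subspace
costs an exponential factor, whatever the eigenvalues are. This leaves $O(\log n)$
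eigenvalues, and we can then determine the invariant subspace generated by $e_u$.

Several ideas come from the study of singularity. Passing to lazy random variables
and conditioning on a spanning set of rows are due to Kahn, Koml\'os and
Szemer\'edi \cite{kks}. Using a few coordinates of a vector to confine the others
is the container method of Campos, Mattos, Morris and Morrison \cite{cmmm}.
Retaining only an off-diagonal block is a device from \cite{cjms}.
Lemmas~\ref{lem:dilate} and~\ref{lem:five} are relatives of an inequality of Hunter,
Kwan, Sauermann and Sawhney \cite{hkss}, with a different proof.

Logarithms are natural, and $n$ is assumed large whenever needed.

\section{Periodicity and Frames}

Let $U_u$ be the smallest $A$-invariant subspace of $\re^V$ that contains $e_u$,
and let $\de_u$ be its dimension. The monic polynomial $\psi$ of least degree with
$\psi(A)e_u=0$ has integer coefficients and degree $\de_u$. Its zeros are simple,
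and they form the \textsl{eigenvalue support} of $u$.

The vector $H(t)e_u$ lies in the complex span of $U_u$. So if there is transfer from
$u$ to $v$ at time $\tau$, then $e_v\in U_u$. In this case $u$ is periodic at time
$2\tau$, because $H(\tau)$ is symmetric. If $X$ is connected, its spectral radius
$\rho$ is simple and has a positive eigenvector $y$. As $y$ is not orthogonal to
$e_u$, we have $y\in U_u$.

Our first lemma is essentially in Godsil \cite{godsil} and Coutinho \cite{coutinho}.

\begin{lemma}\label{lem:quad}
    If $u$ is periodic, then the irreducible factors of $\psi$ over $\rats$ have
    degree at most two, and $\de_u=O(n^{2/3})$.
\end{lemma}

\begin{proof}
Assume $\de_u\ge2$. If $H(\tau)e_u$ is a multiple of $e_u$, the differences of the
zeros of $\psi$ are integer multiples of $\alpha=2\pi/\tau$. The sum of their squares
is rational and not zero, so $\alpha^2\in\rats$. The mean of the zeros is rational,
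and hence each zero lies in $\rats+\rats\alpha$. This gives the first claim.

The square of a difference of zeros is a rational algebraic integer, so distinct
zeros differ by at least 1. The sum of the squares of the zeros is therefore at
least $(\de_u^3-\de_u)/12$. It is at most $\tr(A^2)\le n^2$.
\end{proof}

A \textsl{$(j,h)$-frame} for $X$ is an $n\times j$ integer matrix $Y$ of rank $j$
such that $AY=YM$ for some integer matrix $M$, where all entries of $Y$ and $M$ have
absolute value at most $h$. By way of example, the matrix with columns
\begin{equation}\label{eq:walk}
    e_u,\ Ae_u,\ \ldots,\ A^{\de_u-1}e_u
\end{equation}
is a $(\de_u,(2n)^{\de_u})$-frame, where $M$ is the companion matrix of $\psi$.

\begin{lemma}\label{lem:frame}
    If $u$ is periodic, $1\le j\le\de_u$ and $h=(2n)^{\de_u}$, then $X$ has a
    $(j,h)$-frame or a $(j+1,h)$-frame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quad} we can write $\psi=fg$, where $f$ and $g$ are monic integer
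polynomials and $f$ has degree $j$ or $j+1$. Take the columns $A^ag(A)e_u$ for
$0\le a<\deg f$, and let $M$ be the companion matrix of $f$. The columns are
independent because $\psi$ is minimal. The bounds on the entries hold because
$\|A\|\le n$.
\end{proof}

\section{Concentration Functions}

Let $\xi_\lambda$ be the difference of two independent Poisson variables, each with
mean $\lambda/8$. Its characteristic function is
$\exp(-\frac\lambda4(1-\cos\omega))$. If $Z$ is an integer matrix with rows $Z_i$,
then $Z_S$ denotes the submatrix formed by the rows in $S$. Let $W_\lambda(Z)$ be the
linear combination of the rows of $Z$ whose coefficients are independent copies of
$\xi_\lambda$, and put
\[
    Q_\lambda(Z)=\Pr(W_\lambda(Z)=0),\qquad
    \Phi_Z(\omega)=\exp\Bigl(-\frac14\sum_i\bigl(1-\cos\langle\omega,Z_i\rangle\bigr)\Bigr).
\]
We write $Q$ for $Q_1$. By Fourier inversion, integrating over the torus with its
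uniform probability measure,
\[
    \Pr(W_\lambda(Z)=w)\le\int\Phi_Z^\lambda=Q_\lambda(Z)
\]
for all $w$. Now let $b_i$ be independent and uniform on $\{0,1\}$. Since
$|\cos(\omega/2)|\le\exp(-\frac14(1-\cos\omega))$, inversion also gives
\begin{equation}\label{eq:lazy}
    \Pr\Bigl(\sum_i b_iZ_i=w\Bigr)\le Q(Z).
\end{equation}
If the rows are divided into blocks $S_1,\ldots,S_q$, which may be empty, then
H\"older's inequality yields
\begin{equation}\label{eq:holder}
    Q(Z)\le\max_a Q_q(Z_{S_a}).
\end{equation}

For a prime $m$, the probability that $\xi_\lambda$ lies in a given residue class
modulo $m$ is at most
\[
    \beta(\lambda,m):=\frac1m\sum_{a=0}^{m-1}
        \exp\Bigl(-\frac\lambda4\bigl(1-\cos(2\pi a/m)\bigr)\Bigr).
\]
We need two cases:
\[
    \beta:=\beta(1,2)=\frac{1+e^{-1/2}}2<e^{-0.21},\qquad
    \beta(m^2,m)\le\frac1m\sum_{a\in\ints}e^{-2a^2}\le\frac2m .
\]

\begin{lemma}\label{lem:dilate}
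    If $m$ is prime, then $Q_{\lambda+m^2}(Z)\le\beta(\lambda,m)^{\rk Z}\,Q(Z)$.
\end{lemma}

\begin{proof}
Since $1-\cos mx\le m^2(1-\cos x)$, we have $\Phi_Z(\omega)^{m^2}\le\Phi_Z(m\omega)$.
Let $\Gamma$ be the lattice generated by the rows of $Z$, and take $W_\lambda(Z)$ and
$W_1(Z)$ to be independent. Then
\begin{align*}
    Q_{\lambda+m^2}(Z)&\le\int\Phi_Z(\omega)^\lambda\,\Phi_Z(m\omega)
        =\Pr\bigl(W_\lambda(Z)+mW_1(Z)=0\bigr)\\
        &\le\Pr\bigl(W_\lambda(Z)\in m\Gamma\bigr)\,Q(Z).
\end{align*}
The rows span $\Gamma/m\Gamma$, a vector space of dimension $\rk Z$ over
$\ints/m\ints$. Choose a basis from among them, and condition on the coefficients of
the other rows. The event $W_\lambda(Z)\in m\Gamma$ then prescribes each coefficient
of the basis modulo $m$.
\end{proof}

\begin{lemma}\label{lem:five}
    If $Z$ has rank $k$ and its rows are divided into blocks $S_1,\ldots,S_5$, then
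    \[
        Q(Z)\le\beta^{k/2}\max_a Q(Z_{S_a}).
    \]
\end{lemma}

\begin{proof}
If every block has rank at least $k/2$, apply \eqref{eq:holder} and then
Lemma~\ref{lem:dilate} with $\lambda=1$ and $m=2$.

Otherwise some block $S_a$ has rank less than $k/2$, and there are at least $k/2$ rows
outside it that are independent modulo its span. If $W_1(Z)=0$, the contribution of the
rows outside $S_a$ lies in that span. Given the remaining coefficients, this prescribes
the coefficients of our independent rows, and so it has probability at most
$\beta^{k/2}$. The rows in $S_a$ then cancel this contribution with conditional
probability at most $Q(Z_{S_a})$.
\end{proof}

Our next result says that a few rows of a matrix confine the rest.

\begin{lemma}\label{lem:blocks}
    Let $Y$ be an $n\times j$ integer matrix with entries at most $h$ in absolute
    value, and let $q\ge1$. There are disjoint subsets $S_1,\ldots,S_q$ of $V$, each of
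    size $O(j\log(nh))$, with union $S$ and complement $R=V\setminus S$, such that:
    \begin{enumerate}[(a)]
        \item
        $\rk Y_S=\rk Y$, and $\rk Y_{S_a}\ge\rk Y_R$ for each $a$.
        \item
        All rows of $Y_R$ lie in a set $\cC\subseteq\ints^j$ which is determined by the
        matrices $Y_{S_a}$, and
        \[
            |\cC|\,\max_a Q(Y_{S_a})\le2 .
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
For $T\subseteq V$ put
\[
    \cC(Y_T)=\{w:\Pr(W_1(Y_T)=w)\ge Q(Y_T)/2\}.
\]
This set has at most $2/Q(Y_T)$ elements. If $i\notin T$ and $Y_i\notin\cC(Y_T)$, then
by conditioning on the coefficient of $Y_i$ we get
\[
    Q(Y_{T\cup\{i\}})\le\Bigl(1-\tfrac12\Pr(\xi_1=-1)\Bigr)Q(Y_T).
\]
On the other hand the expected value of $\|W_1(Y_T)\|_\infty$ is at most $nh/4$, and so
Markov's inequality gives $Q(Y_T)\ge\frac12(2nh+1)^{-j}$ for all $T$.

Start with a set $T$ that indexes a basis of the row space. While there is an index
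$i\notin T$ with $Y_i\notin\cC(Y_T)$, add it to $T$. This stops after $O(j\log(nh))$
steps, and we call the result $S_1$. Repeat the procedure on the rows not yet used to
get $S_2,\ldots,S_q$, and let $\cC$ be the intersection of the sets $\cC(Y_{S_a})$.
\end{proof}

\section{Small Eigenvalue Supports}

From now on $X$ is a uniformly random graph on $V$. We call an event
\textsl{negligible} if its probability is at most $n^{-cn}$ for some constant
$c>\frac12$. We use $A_{RS}$ for the submatrix of $A$ with rows $R$ and columns $S$.

\begin{theorem}\label{thm:frames}
    Suppose $j,h\ge1$ and $j^2\log(nh)=o(n)$. Then the probability that $X$ has a
    $(j,h)$-frame is at most $5^ne^{-jn/10}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:blocks} to a frame, with $q=5$. Then $s:=|S|=o(n)$, and there are
$e^{o(n)}$ choices for $M,S_1,\ldots,S_5$. Fix these. Call $Y$ \textsl{admissible} if
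$Y_S$ has rank $j$ and entries at most $h$ in absolute value, and the rows of $Y_R$ lie
in the set $\cC$ determined by $Y_S$.

Fix an admissible $Y$, and condition on the edges inside $S$ and inside $R$. The equation
$AY=YM$ now prescribes the pair $(A_{RS}Y_S,\,A_{RS}^TY_R)$. This pair is a linear
combination of fixed integer vectors, whose coefficients are the entries of $A_{RS}$. Let
$B$ be an $R\times S$ matrix of independent copies of $\xi_1$. By \eqref{eq:lazy},
\[
    \Pr(AY=YM)\le\Pr(BY_S=0,\ B^TY_R=0).
\]
So it suffices to bound the expected number $\Sigma$ of admissible solutions $Y$ to the
two equations on the right.

If there is a solution, then $B$ has rank $s-k$ for some $k$ with $j\le k\le s$. Put
$d=|R|-(s-k)$, so that $n-2s\le d\le n$. A solution of $B^TY_R=0$ is determined by a
suitable set of $d$ of its rows. Hence, for each $Y_S$, there are at most $|\cC|^d$
choices for $Y_R$.

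Some set $I$ of $s-k$ rows of $B$ is a basis for its row space, and there are at most
$2^n$ choices for $I$. Fix $k$ and $I$, and condition on a value of $B_I$ with rank $s-k$.
Let $Z$ be an $S\times k$ integer matrix whose columns are a basis of $\ker B_I$. The
other $d$ rows of $B$ lie in the row space of $B_I$ with probability $Q(Z)^d$.

The columns of $Y_S$ must lie in $\ker B_I$. A vector in this kernel is determined by a
suitable set of $k$ of its coordinates, and so there are at most $(2h+1)^{jk}$ choices for
$Y_S$. For each of them, a linear relation among rows of $Z$ is also a relation among the
corresponding rows of $Y_S$. Therefore $Q(Z_{S_a})\le Q(Y_{S_a})$ for all $a$, and
Lemmas~\ref{lem:five} and~\ref{lem:blocks} give
\[
    Q(Z)\,|\cC|\le2\beta^{k/2}.
\]
Collecting these estimates, we find that
\[
    \Sigma\le\sum_{k\ge j}2^n(2h+1)^{jk}\,2^n\beta^{k(n-2s)/2}.
\]
Since $(2h+1)^j=e^{o(n)}$ and $\beta^{1/2}<e^{-0.105}$, the $k$-th term is at most
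$4^ne^{-kn/10}$. Summing over $k$ and over our $e^{o(n)}$ initial choices completes the
proof.
\end{proof}

\begin{corollary}\label{cor:log}
    Outside a negligible event, every periodic vertex $u$ has $\de_u\le10\log n$.
\end{corollary}

\begin{proof}
Let $j=\lceil10\log n\rceil$. If $\de_u\ge j$, then Lemmas~\ref{lem:quad}
and~\ref{lem:frame} provide a $(j,h)$-frame or a $(j+1,h)$-frame with
$\log h=O(n^{2/3}\log n)$. By Theorem~\ref{thm:frames} this has probability at most
$2\cdot5^nn^{-n}$.
\end{proof}

\section{The Perron Vector}

We now show that, away from a small set of vertices, every vector in $U_u$ is a multiple
of the Perron vector, and that the Perron vector is close to constant.

\begin{lemma}\label{lem:rankone}
    Outside a negligible event, for each periodic vertex $u$ there is a set $S$ with
    $|S|\le n^{0.7}$ such that the restriction of $U_u$ to $V\setminus S$ has dimension at
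    most one.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:log} we may assume that $\de_u\le10\log n$. Let $Y$ be the frame
\eqref{eq:walk}, for which $\log h=O(\log^2n)$. Choose a prime $m$ between $n^{1/3}$ and
$2n^{1/3}$, and apply Lemma~\ref{lem:blocks} with $q=2m^2$. Then
$|S|=O(n^{2/3}\log^3n)$, and we are done unless $\rk Y_R\ge2$.

Suppose $\rk Y_R\ge2$. Then every block $Y_{S_a}$ has rank at least two. By
\eqref{eq:holder} and Lemma~\ref{lem:dilate} with $\lambda=m^2$,
\[
    Q(Y_S)\,|\cC|\le\frac4{m^2}\,|\cC|\,\max_aQ(Y_{S_a})\le\frac8{m^2}.
\]
There are $e^{o(n)}$ choices for $\de_u$, $M$, the blocks and $Y_S$. Given these, there are
at most $|\cC|^{|R|}$ choices for $Y_R$. Fix $Y$ and condition on the edges inside $R$. The
equation $AY=YM$ prescribes $A_{iS}Y_S$ for each $i$ in $R$. These vectors are independent,
so by \eqref{eq:lazy} the equation has probability at most $Q(Y_S)^{|R|}$. The total is at
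most $e^{o(n)}(8n^{-2/3})^{|R|}$, which is negligible.
\end{proof}

When $X$ is connected we scale the Perron vector $y$ so that its entries have mean 1. We
write $J$ for the all-ones matrix and $\one$ for the all-ones vector.

\begin{lemma}\label{lem:perron}
    Outside a negligible event, $\|A-J/2\|\le3\sqrt{n\log n}$. If this holds and $X$ is
    connected, then $|\rho-n/2|\le3\sqrt{n\log n}$ and, uniformly in $i$,
    \[
        \|y-\one\|^2=O(\log n),\qquad y_i=\frac{2\deg(i)}n+o(1).
    \]
\end{lemma}

\begin{proof}
Put $D=A-(J-I)/2$. For a fixed unit vector $x$, Hoeffding's inequality gives
$\Pr(|x^TDx|>\sqrt{n\log n})\le2n^{-n}$. The unit sphere has a $\frac14$-net of size at most
$9^n$, and $\|D\|$ is at most twice the maximum of $|x^TDx|$ on the net. This proves the
first claim, and the bound on $\rho$ follows.

Write $y=\one+y'$. Projecting $\rho y=\frac n2\one+(A-J/2)y$ orthogonally to $\one$ gives
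\[
    \rho\|y'\|\le3\sqrt{n\log n}\,\bigl(\sqrt n+\|y'\|\bigr),
\]
whence $\|y'\|=O(\sqrt{\log n})$. Finally $\rho y_i=\deg(i)+(Ay')_i$, and
$|(Ay')_i|\le\sqrt n\,\|y'\|$.
\end{proof}

We call $X$ \textsl{good} if it is connected and the conclusions of Corollary~\ref{cor:log},
Lemma~\ref{lem:rankone} and Lemma~\ref{lem:perron} hold. The event that $X$ is connected but
not good is negligible.

\section{Regularity, Nearly}

We use the following theorem of Erd\H os \cite{erdos}. If $c_1,\ldots,c_m$ are real numbers
with $|c_i|\ge c>0$, and the $b_i$ are independent and uniform on $\{0,1\}$, then
$\sum b_ic_i$ lies in a given interval of length less than $c$ with probability at most
\[
    2^{-m}\binom m{\lfloor m/2\rfloor}\le(m+1)^{-1/2}.
\]
In this section $\ell$ is a fixed positive integer and $\eps=1/(4\ell)$.

\begin{lemma}\label{lem:rows}
    Let $A'$ be the adjacency matrix of a uniformly random graph on $N$ vertices. Let $z$ be a
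    positive vector with $\max z_i\le(1+3\eps)\min z_i$, and let $w$ be any vector. Then
    \[
        \Pr(A'z=w)\le(e/N)^{N/2}.
    \]
    If there are $\ell$ disjoint pairs of coordinates on each of which $z$ takes two different
    values, then the probability is at most $(2e/\ell N)^{N/2}e^{o(N)}$.
\end{lemma}

\begin{proof}
Scale so that $\min z_i=1$. For $i=N,N-1,\ldots,1$ in turn, reveal the edges from $i$ to
$\{1,\ldots,i-1\}$. At step $i$ the $i$-th equation prescribes $\sum_{a<i}A'_{ia}z_a$, and so it
holds with conditional probability at most $i^{-1/2}$. The product of these bounds is
$(N!)^{-1/2}\le(e/N)^{N/2}$.

For the second claim, number the vertices so that the pairs come first, and consider a step with
$i>2\ell$. Condition on the number of neighbors of $i$ in each pair, and suppose this number is 1
for exactly $\ell'$ pairs. The contribution of the pairs to our sum is now confined to an
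interval of length $3\eps\ell<1$, and it takes any given value with probability at most
$(\ell'+1)^{-1/2}$. So the other $i-1-2\ell$ terms must have their sum in a given interval of
length less than 1, and after that the contribution of the pairs is prescribed.

As $\ell'$ is binomial, the expected value of $1/(\ell'+1)$ is at most $2/\ell$. By
Cauchy--Schwarz, the $i$-th equation therefore holds with conditional probability at most
$(2/\ell)^{1/2}(i-2\ell)^{-1/2}$. Now multiply these bounds.
\end{proof}

Suppose $X$ is good and $u$ is periodic. A \textsl{core} for $u$ is a set $S$ such that:
\begin{enumerate}[(i)]
    \item $|S|\le n^{3/4}$;
    \item $S$ contains $u$ and all vertices $i$ with $|y_i-1|>\eps$;
    \item the restriction of $U_u$ to $R=V\setminus S$ is spanned by $y_R$.
\end{enumerate}
Only $O(\log n)$ vertices have $|y_i-1|>\eps$, and $y\in U_u$. So cores exist, by
Lemma~\ref{lem:rankone}.

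\begin{lemma}\label{lem:core}
    \begin{enumerate}[(a)]
        \item
        For each set $S$ with $|S|\le n^{3/4}$, let $\cE_S$ be an event of probability at most $p$
        that depends only on the edges meeting $S$. The probability that $X$ is good and some
        periodic vertex has a core $S$ for which $\cE_S$ occurs is at most $3^np\,\eta_n$.
        \item
        The probability that $X$ is good and some periodic vertex has a core $S$ such that $y_R$
        takes no value at $|R|-2\ell$ or more vertices is at most $(18/\ell)^{n/2}\eta_n$.
    \end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a core for $u$, and let $z$ be the first vector in \eqref{eq:walk} that is not supported
on $S$. Since its predecessors are supported on $S$, the vector $z$ is determined by $u$, $S$ and
the edges meeting $S$.

By (iii), $z_R$ is a positive multiple of $y_R$. So by (ii) the ratio of any two of its entries is
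at most $1+3\eps$. As $Az\in U_u$, we also have
\begin{equation}\label{eq:core}
    A_{RR}z_R=\alpha z_R-A_{RS}z_S
\end{equation}
for some $\alpha$. This $\alpha$ is a quotient of two nonnegative integers, each at most
$n^{10\log n}$, and hence there are $e^{o(n)}$ choices for $(u,S,\alpha)$.

Fix such a choice and condition on the edges meeting $S$. This decides whether $\cE_S$ occurs, and
determines $z_R$ and the right side of \eqref{eq:core}. By Lemma~\ref{lem:rows}, equation
\eqref{eq:core} holds with conditional probability at most
\[
    (e/n)^{n/2}e^{o(n)}=(\pi e/2)^{n/2}\,\eta_n\,e^{o(n)}.
\]
Since $\pi e/2<9$, we get (a).

In (b), a maximal family of disjoint pairs with unequal values of $z_R$ has at least $\ell$ members,
because $z_R$ is constant off such a family. We then use the second bound of Lemma~\ref{lem:rows}.
\end{proof}

We come to our structure theorem.

\begin{theorem}\label{thm:structure}
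    For each $K>0$ there is an $L$ such that the following holds outside an event of probability at
    most $e^{-Kn}\eta_n$. If $X$ is connected and $u$ is periodic, then $X$ is good and there is a
    set $F$ of at most $L$ vertices, containing $u$, such that
    \begin{enumerate}[(a)]
        \item every vector in $U_u$ is constant on $V\setminus F$;
        \item every vertex outside $F$ has valency within $2L$ of $\rho$.
    \end{enumerate}
\end{theorem}

\begin{proof}
Choose $\ell$ so that $18/\ell\le e^{-2(K+1)}$. For constants $L_1$ and $L_2$ we define two events
that depend only on the edges meeting $S$.

Let $\cE^1_S$ be the event that $L_1$ vertices of $S$ have valencies differing from $n/2$ by more
than $\eps n/3$. The numbers of edges from $L_1$ given vertices to the remaining vertices are
independent. So Hoeffding's inequality gives
\[
    \Pr(\cE_S^1)\le\bigl(2n\,e^{-\eps^2n/8}\bigr)^{L_1}.
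\]
Let $\cE^2_S$ be the event that there is an integer vector $x$ supported on $S$, with at least $L_2$
nonzero entries and with $\|x\|_\infty\le\exp(\log^3n)$, such that $Ax$ takes one value at all but at
most $2\ell$ vertices of $R$. There are $e^{o(n)}$ choices for $x$, the value and the exceptional
vertices. The entries $(Ax)_i$ for $i$ in $R$ are independent, and Erd\H os's theorem gives
\[
    \Pr(\cE_S^2)\le L_2^{-n/2}e^{o(n)}.
\]
Choose $L_1$ and $L_2$ so that both probabilities are at most $3^{-n}e^{-(K+1)n}$. By
Lemma~\ref{lem:core}, after discarding an event of probability at most $e^{-Kn}\eta_n$, we may assume
that $X$ is good and that for \emph{every} core $S$ of every periodic vertex:
\begin{enumerate}[(1)]
    \item neither $\cE^1_S$ nor $\cE^2_S$ occurs;
    \item $y$ takes one value at all but at most $2\ell$ vertices outside $S$.
\end{enumerate}

Let $S$ be a core for $u$, and let $F_1$ be the set of vertices with $|y_i-1|>\eps$. By
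Lemma~\ref{lem:perron} their valencies differ from $n/2$ by more than $\eps n/3$. Since
$F_1\subseteq S$, it follows from (1) that $|F_1|<L_1$.

Let $U'$ be the space of vectors in $U_u$ that are supported on $S$, and let $F_2$ be the union of
their supports. Then $u\in F_2$ and $U_u=U'\oplus\re y$. Take $z$ as in the proof of
Lemma~\ref{lem:core}, and fix $i$ in $R$. The integer vectors
\[
    z_i\,A^ae_u-(A^ae_u)_i\,z\qquad(0\le a<\de_u)
\]
span $U'$, and their entries are at most $n^{2\de_u}$ in absolute value. A product of at most $n$
nonzero linear forms cannot vanish on all of $\{0,\ldots,n\}^{\de_u}$. So some combination $x$ of our
vectors, with coefficients in $\{0,\ldots,n\}$, has support exactly $F_2$, and
$\|x\|_\infty\le\exp(\log^3n)$. The restriction of $Ax$ to $R$ is a multiple of $y_R$. From (2) and (1)
we conclude that $|F_2|<L_2$.

Now $F_1\cup F_2$ is itself a core for $u$. Applying (2) to this core, we get a set $F$ containing it,
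of size at most $L:=L_1+L_2+2\ell$, outside which $y$ has a constant value $y_0$. Since $U'$ vanishes
outside $F$, this proves (a).

By Lemma~\ref{lem:perron} we have $y_0=1+o(1)$, and $0<y_a\le2+o(1)$ for all $a$. For $i\notin F$, the
equation $Ay=\rho y$ gives
\[
    \deg(i)-\rho=\sum_{a\in F}A_{ia}(1-y_a/y_0),
\]
and (b) follows.
\end{proof}

\section{Cones and Double Cones}\label{sec:cones}

We need a special case of a theorem of McKay and Wormald \cite{mw}. Suppose the integers
$d_1,\ldots,d_N$ have even sum and mean $\mu(N-1)$, that they differ from each other by $O(1)$, and
that $\mu\to\frac12$. Then the number of graphs with this degree sequence is asymptotic to
\[
    \sqrt2\,e^{1/4}\bigl(\mu^\mu(1-\mu)^{1-\mu}\bigr)^{\binom N2}\prod_{i=1}^N\binom{N-1}{d_i}.
\]
By Stirling's formula and the concavity of the entropy function, this is at most
\begin{equation}\label{eq:mwupper}
    2^{\binom N2}\eta_N\,e^{o(N)}.
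\end{equation}
If $k=\frac{N-1}2+\Delta$, where $\Delta$ is bounded and $Nk$ is even, then Stirling's formula also
shows that the number $r(N,k)$ of $k$-regular graphs on $N$ vertices satisfies
\begin{equation}\label{eq:mwreg}
    r(N,k)\sim\sqrt{2e}\;e^{-\Delta^2}\,2^{\binom N2}\eta_N
        =\sqrt{2e}\;e^{-\Delta^2}\,2^{N^2/2}(\pi N)^{-N/2}.
\end{equation}
An edge density differing from $\frac12$ by more than $n^{-1/4}$ is a negligible event, and so
\eqref{eq:rn} follows.

Our next result shows that each eigenvalue in the support after the first costs a factor of $2^n$.

\begin{theorem}\label{thm:cost}
    For fixed $d\ge2$, the probability that $X$ is connected and has a periodic vertex $u$ with
    $\de_u\ge d$ is at most $2^{-(d-1)n+o(n)}\eta_n$.
\end{theorem}

\begin{proof}
We may assume the conclusion of Theorem~\ref{thm:structure} with $K=d$. Put $R=V\setminus F$, and let
$Y$ be the frame \eqref{eq:walk}, with $AY=YM$. The rows of $Y_R$ are equal and $\de_u\le L+1$, so there
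are only $n^{O(1)}$ choices for $(F,Y,M)$. Fix one. This prescribes $Ax$ for every $x$ in the column
space of $Y$.

The vectors in this column space that vanish on $R$ form a subspace of dimension $\de_u-1$. They impose
$\de_u-1$ independent linear conditions on each of the $01$-vectors $A_{iF}$, for $i$ in $R$. These
conditions all hold with probability at most $2^{-(d-1)|R|}$.

Now condition on the edges meeting $F$. The column space contains a vector $z$ with $z_R=\one$, and
prescribing $Az$ prescribes the degree sequence of the subgraph induced by $R$. By
Theorem~\ref{thm:structure}(b), we need only consider sequences whose terms are $(\frac12+o(1))n$ and
differ by $O(1)$. Such a sequence has probability at most $\eta_ne^{o(n)}$, by \eqref{eq:mwupper}.
\end{proof}

A \textsl{cone} is the join of one vertex with a graph, which we call its base. A \textsl{double cone}
is the join of two vertices, adjacent or not, with a base. The second part of the next lemma is the
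observation from \cite{godsil} that we mentioned in the introduction.

\begin{lemma}\label{lem:small}
    Let $X$ be connected, with $n\ge3$.
    \begin{enumerate}[(a)]
        \item
        We have $\de_u\ge2$, with equality if and only if $X$ is a cone with apex $u$ over a regular
        graph. In this case $u$ is periodic.
        \item
        If there is perfect state transfer from $u$ to $v$, then $\de_u\ge3$. If equality holds, $X$ is a
        double cone with apexes $u$ and $v$ over a regular graph.
    \end{enumerate}
\end{lemma}

\begin{proof}
We prove (b) first. The vectors $e_u$, $e_v$ and $y$ are independent and lie in $U_u$. Suppose they span
it, and put $R=V\setminus\{u,v\}$. The restrictions of $Ae_u$ and $Ae_v$ to $R$ are $01$-vectors and are
multiples of the positive vector $y_R$. They are not both zero, as $X$ is connected. Since $H(\tau)$ is
unitary and commutes with $A$, the vertices $u$ and $v$ have the same valency. So both are adjacent to all
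of $R$, and $y_R$ is constant. From $Ay=\rho y$ we see that $R$ induces a regular graph.

The same argument with $e_u$ and $y$ shows that $\de_u\ge2$, and that equality forces a cone over a regular
graph. Conversely, in such a cone the span of $e_u$ and $\one$ is invariant. Finally, a vertex with two
eigenvalues $\theta>\theta'$ in its support is periodic at time $2\pi/(\theta-\theta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Only the complete graph is a cone over a regular graph in more than one way. So by \eqref{eq:rn} the number
of these cones is
\[
    nr_{n-1}-(n-1)=2^{-n+o(n)}r_n .
\]
By Lemma~\ref{lem:small} and Theorem~\ref{thm:cost} with $d=3$, there are at most $2^{-2n+o(n)}r_n$ other
connected graphs with a periodic vertex.
\end{proof}

Transfer on double cones was studied by Angeles-Canul et al \cite{joins}. We work out the case we need.

\begin{lemma}\label{lem:double}
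    Let $X$ be a double cone with apexes $u$ and $v$ over a $k$-regular graph on $N$ vertices, where $N$ is
    large and $|k-N/2|\le N/20$. There is perfect state transfer from $u$ to $v$ if and only if either
    \begin{enumerate}[(a)]
        \item $u$ and $v$ are adjacent, $N\equiv0\pmod8$ and $k=N/2-3$; or
        \item $u$ and $v$ are not adjacent, $N\equiv8\pmod{16}$ and $k=N/2-4$.
    \end{enumerate}
\end{lemma}

\begin{proof}
Put $a=A_{u,v}$. Then $e_u-e_v$ is an eigenvector with eigenvalue $-a$, and $e_u+e_v$ is a sum of two nonzero
eigenvectors whose eigenvalues $\theta_+>\theta_-$ are the roots of
\[
    (x-a)(x-k)=2N.
\]
So there is transfer at time $\tau$ if and only if $\tau(\theta_++a)$ and $\tau(\theta_-+a)$ are both odd
multiples of $\pi$.

If this holds, then $\theta_++a$ and $\theta_-+a$ have a rational ratio. Their sum is $k+3a\ne0$, so they are
rational, and hence they are integers. Write $\theta_-=a-c$, where $c$ is a positive integer. Then
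\[
    \theta_+=a+2N/c,\qquad k=a+2N/c-c,
\]
and our assumption on $k$ forces $c=4$. Thus $N$ is even and $k=N/2-4+a$.

For this value of $k$ we have $\theta_++a=N/2+2a$ and $\theta_-+a=2a-4$. A suitable $\tau$ exists if and only
if these two integers are exactly divisible by the same power of 2, and this gives the stated congruences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and the upper bound in (a)]
By Theorem~\ref{thm:cost}, at most $2^{-3n+o(n)}r_n$ connected graphs have transfer from a vertex with
$\de_u\ge4$. By Lemma~\ref{lem:small}, the other connected graphs with transfer are double cones over
$k$-regular graphs on $N=n-2$ vertices, with transfer between the apexes.

Those with $|k-N/2|>N/20$ form a negligible event, by Hoeffding's inequality for the number of edges. The rest
are listed in Lemma~\ref{lem:double}, and in them the apexes are determined by their valency. There are none
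unless $8$ divides $N$. If it does, their number is $\binom n2r(N,N/2-3)$, together with a further
$\binom n2r(N,N/2-4)$ when $N\equiv8\pmod{16}$.

Now use \eqref{eq:mwreg} with $\Delta=-5/2$ and $\Delta=-7/2$. This gives the expression in (c). It equals
$2^{-2n+o(n)}r_n$, and so it dominates the other contributions.
\end{proof}

\section{Examples of Every Order}

Double cones give many examples for only one residue class modulo 8. For the lower bound we need a
construction that works for all $n$.

Let $3\le g\le10$. Let $G$ be the disjoint union of a $4$-cycle $C$, a $g$-cycle and, if $g$ is odd, a second
$4$-cycle $C'$. As $g$ varies, the order of $G$ takes the values $11,8,13,10,15,12,17,14$. So we can choose $g$
such that $N=n-|V(G)|$ is divisible by 8. Let $\sigma$ be the even member of $\{g+4,g+5\}$, and put
\[
    k=N/2+2-2\sigma .
\]
Take any $k$-regular graph on a set $R$ of $N$ new vertices, and join all of $R$ to $C$ and to the $g$-cycle. If
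$C'$ is present, join two of its vertices to one half of $R$ and its other two vertices to the other half. The
resulting graph $X$ is connected.

\begin{lemma}\label{lem:example}
    If $u$ and $v$ are opposite vertices of $C$, then $X$ has perfect state transfer from $u$ to $v$ at time
    $\pi/2$.
\end{lemma}

\begin{proof}
Let $e_R$ and $e_C$ be the characteristic vectors of $R$ and $C$. Let $b$ be 1 on $C$ and on the $g$-cycle,
$\frac12$ on $C'$, and 0 on $R$. Then
\[
    Ab=2b+\sigma e_R,\qquad Ae_R=Nb+ke_R,\qquad Ae_C=2e_C+4e_R .
\]
The eigenvalues of $A$ on the span of $b$ and $e_R$ are $N/2+2$ and $2-2\sigma$. The vector $e_C-(4/\sigma)b$ has
eigenvalue $2$, and the vector $2(e_u+e_v)-e_C$ has eigenvalue $-2$. So $e_u+e_v$ is a sum of eigenvectors whose
eigenvalues are congruent to 2 modulo 4, and $H(\pi/2)$ multiplies it by $-1$. Since $A(e_u-e_v)=0$, we get
$H(\pi/2)e_u=-e_v$.
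\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:main}]
As $N\ge n-17$ and $k-N/2$ is bounded, Lemma~\ref{lem:example} and \eqref{eq:mwreg} give
\[
    p_n\ge r(N,k)\ge2^{-17n-o(n)}r_n .
\]
This completes (a).

For (b), apply Theorem~\ref{thm:structure} with $K=18$. By (a), the excluded graphs are an exponentially small
proportion of those counted by $p_n$. In the other graphs, $H(t)e_u$ is constant outside $F$ because it lies in
the complex span of $U_u$. The same holds for $e_v$, and therefore $v\in F$.
\end{proof}

\section{Which Constant?}

We have counted labelled graphs, but the bounds of exponential accuracy and the statements about almost all graphs
carry over to isomorphism classes. A permutation that moves $m$ vertices fixes at most $2^{\binom n2-m(n-2)/4}$
graphs. So at most $2^{\binom n2}n^{-3n}$ graphs have an automorphism that moves more than $\log^2n$ vertices, and
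these may be ignored. Every other graph has $|\aut(X)|=e^{o(n)}$, and hence $n!\,e^{-o(n)}$ labellings. Since our
exceptional proportions are all exponentially small, the claim follows.

One quantity is left undetermined. When $n\not\equiv2\pmod8$ we have shown that $(p_n/r_n)^{1/n}$ lies between
$2^{-17}-o(1)$ and $\frac18+o(1)$, but we have not found its value. By Theorem~\ref{thm:main}(b), finding it is a
question about the ways of attaching a bounded number of vertices to a nearly regular graph.

\end{document}
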